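\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}

\title{Tau-functions of matrix and quantum\\ difference Painlev\'e equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every simply-laced Dynkin diagram and every $n\ge1$, we construct tau-functions for a birational action of the Weyl group on $n\times n$ matrices whose entries either commute or generate a Weyl algebra. Each tau-function is given by an irreducible polynomial in the entries. This polynomial is determined uniquely by its leading form and finitely many multiplicity conditions. Tsuda's theorem on T-shaped diagrams is the commutative case with $n=1$. The affine diagrams give tau-functions and bilinear equations for matrix and quantum difference Painlev\'e equations.
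\end{abstract}

\section*{Introduction}

Cremona transformations of point configurations give birational actions of Weyl groups \cite{DO}, and in Sakai's theory \cite{Sak} the discrete Painlev\'e equations are the translations in such actions. Kajiwara et al.\ \cite{KMNOY} found that the tau-functions of the elliptic equation are equations of exceptional curves. Tsuda \cite{Tsu} established the additive counterpart for all T-shaped diagrams, using points on three concurrent lines in ${\mathbb P}^2$. His theorem attaches to each exceptional class $\Lambda$ a tau-function $\tau(\Lambda)$, defined by the normalized polynomial with the degree and multiplicities of $\Lambda$, and asserts that $w.\tau(\Lambda)=\tau(w\Lambda)$. A multiplicative version in higher dimensions is given in \cite{TT}.

Several related results are known for scalar variables. Noumi and Yamada \cite{NY} proved that the tau-functions of a nilpotent Poisson algebra are polynomial, for every symmetrizable Cartan matrix. Kuroki \cite{Kur} quantized this theorem. Both works rest on the Serre relations, and they define the polynomials through the group action. A characterization by local conditions was obtained by Moriyama and Yamada \cite{MY} for the quantum $q$-Painlev\'e equations of types $D_5^{(1)}$, $E_6^{(1)}$, $E_7^{(1)}$ and $E_8^{(1)}$. For star-shaped diagrams, Oshima's theory \cite{Osh} characterizes rigid Fuchsian operators by their Riemann schemes. For matrix variables, affine Weyl group actions on the dependent variables were constructed in \cite{BGS,Bob}.

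In this paper we extend Tsuda's theorem in three directions at once. The diagram is any simply-laced one, the variables are $n\times n$ matrices, and their entries may be canonically quantized. We prove that the Weyl group permutes all the linear systems defined by degree and multiplicity conditions. For an exceptional class the system is spanned by a single irreducible polynomial, which gives the tau-function (Theorem~\ref{thm:main}). To our knowledge this is new for every $n\ge2$, even with commuting entries. For $n=1$ the action and the polynomiality are known from \cite{NY,Kur}, and we add the characterization on an arbitrary graph.

The reflections are conjugations by powers of determinants, as in Kuroki's scalar construction. For $n\ge2$ these determinants violate the Serre relations of the diagram (Remark~\ref{rem:serre}), so his proof does not apply. We use the Capelli identity instead, together with a codimension-one argument modelled on the invariance of upper bounds of cluster algebras \cite{BFZ}.

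Section~\ref{sec:main} contains the construction and the proof. Section~\ref{sec:plane} treats the case of two matrices. There we recover the theorem of \cite{Tsu}, derive bilinear equations with $n+2$ terms, and pass to operators of Calogero--Moser type.

\section{Weyl group actions on matrices and their tau-functions}
\label{sec:main}

Let $V$ be a finite-dimensional complex vector space with an alternating form $\{\,,\}$, possibly degenerate. Take a finite family
\[
f_i=\bar f_i+c_i\in V\oplus\C\qquad(i\in I,\ \bar f_i\neq0)
\]
of pairwise non-proportional elements, and integers $\ell_i\ge1$. Constants have zero bracket with everything. We write $i\sim j$ if $\{f_i,f_j\}\ne0$. Our Dynkin diagram has the vertices $(i,p)$ with $0\le p<\ell_i$. The vertices $(i,0)$ and $(j,0)$ are joined when $i\sim j$, and each $i$ carries a leg
\[
(i,0)\ \text{---}\ (i,1)\ \text{---}\ \cdots\ \text{---}\ (i,\ell_i-1).
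\]
Every finite simple graph occurs: take $V$ with basis $\{f_i\}$, all $\ell_i=1$, and $\{f_i,f_j\}=\pm1$ along the edges. Let $W$ be the Weyl group of the diagram.

The role of the Picard group is played by $P=\bigoplus_{i\in I}\bigoplus_{p=0}^{\ell_i}\Z e_{i,p}$. For $\Lambda=\sum\lambda_{i,p}e_{i,p}$ put
\[
\nu_i(\Lambda)=\lambda_{i,0},\qquad |\Lambda|=\sum_i\lambda_{i,0},\qquad
m_{i,p}(\Lambda)=\lambda_{i,p}-\lambda_{i,0}+\sum_{j\sim i}\lambda_{j,0}\quad(p\ge1),
\]
and $m_{i,0}=0$. The roots $e_{i,p+1}-e_{i,p}$ and the coroots $m_{i,p+1}-m_{i,p}$ pair according to the Cartan matrix of the diagram. Hence $W$ acts on $P$. The reflection $s_{i,p}$ with $p\ge1$ exchanges $e_{i,p}$ and $e_{i,p+1}$, and
\[
s_{i,0}\Lambda=\Lambda+m_{i,1}(\Lambda)(e_{i,0}-e_{i,1}).
\]
The set of {\it exceptional classes} is $M=W\{e_{i,p}\mid i\in I,\ p\ge1\}$.

We introduce parameters $b_{i,p}$ $(1\le p\le\ell_i)$ and set $b_{i,0}=0$. The lattice $B=\bigoplus\Z b_{i,p}$ is paired with $P$ by $\langle b_{i,p},\Lambda\rangle=m_{i,p}(\Lambda)$, and $W$ acts on $B$ so as to preserve the pairing. Thus $s_{i,p}$ $(p\ge1)$ exchanges $b_{i,p}$ and $b_{i,p+1}$, while $s_{i,0}$ acts by
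\begin{equation}\label{eq:b}
b_{i,1}\mapsto-b_{i,1},\qquad b_{i,p}\mapsto b_{i,p}-b_{i,1}\ \ (p\ge2),\qquad
b_{j,q}\mapsto b_{j,q}+b_{i,1}\ \ (j\sim i,\ q\ge1),
\end{equation}
and fixes the other parameters.

Now fix $n\ge1$. Throughout, $\hbar$ is either an indeterminate (the quantum case) or $0$ (the classical case). Let $A$ be the $\C[b,\hbar]$-algebra generated by symbols $v_{kl}$ $(v\in V,\ 1\le k,l\le n)$, linear in $v$, with the relations
\begin{equation}\label{eq:ccr}
[v_{kl},v'_{k'l'}]=\hbar\{v,v'\}\,\delta_{kl'}\delta_{lk'}.
\end{equation}
We regard $v$ as the matrix $(v_{kl})$ and constants as scalar matrices. The algebra $A$ is a Noetherian domain, and we denote its skew field of fractions by $\cK$. Give the entries degree $1$, and give $b$ and $\hbar$ degree $0$. The associated graded ring is a commutative polynomial ring, so the degree and the {\it leading form} extend multiplicatively to $\cK^\times$.

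The entries of a single $f_i$ commute, so we can put
\[
\Delta_i=\det f_i,\qquad \bar\Delta_i=\det\bar f_i .
\]
Since ${\rm ad}\,\Delta_i$ is locally nilpotent, the localization $A[\Delta_i^{-1}]\subset\cK$ exists. For $t\in\C[b,\hbar]$ define $\sigma_i(t)$ by
\begin{equation}\label{eq:sigma}
\sigma_i(t)(v)=v+t\{f_i,v\}f_i^{-1}\qquad(v\in V),
\end{equation}
with $b$ and $\hbar$ fixed. For a function $\varphi$ of the entries of $f_i$ we have $[\varphi,v_{kl}]=\hbar\{f_i,v\}\,\partial\varphi/\partial(f_i)_{lk}$. Also $(f_i^{-1})_{kl}=\partial\log\Delta_i/\partial(f_i)_{lk}$. The symmetry of second derivatives then shows that (\ref{eq:sigma}) preserves (\ref{eq:ccr}). So $\sigma_i(t)$ is an automorphism of $A[\Delta_i^{-1}]$, and hence of $\cK$. It fixes $f_i$, and
\begin{equation}\label{eq:ad}
\sigma_i(k\hbar)={\rm Ad}\,\Delta_i^k\qquad(k\in\Z).
\end{equation}
The entries of $f_i^{-1}$ have degree at most $-1$, so $\sigma_i(t)$ preserves degrees and leading forms.

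Next we adjoin commuting invertible variables $\tau_{i,p}$ $(1\le p\le\ell_i)$, and write $\tau^\Lambda=\prod\tau_{i,p}^{m_{i,p}(\Lambda)}$. They commute with $\hbar$ and with the matrix entries, and following \cite{Kur} we impose
\[
\tau^\Lambda\,t=(t+\hbar\langle t,\Lambda\rangle)\,\tau^\Lambda\qquad(t\in B).
\]
For $t\in B$ we extend $\sigma_i(t)$ to $\cK[\tau^{\pm1}]$ by
\[
\sigma_i(t)(\tau^\Lambda)=\Delta_i^{-\langle t,\Lambda\rangle}\tau^\Lambda .
\]
This is compatible with the commutation relations, because (\ref{eq:ad}) gives $\tau^\Lambda\sigma_i(t)(G)\tau^{-\Lambda}=\Delta_i^k\,\sigma_i(t)(\tau^\Lambda G\tau^{-\Lambda})\,\Delta_i^{-k}$ for $G\in\cK$ and $k=\langle t,\Lambda\rangle$. Clearly $\sigma_i(t)\sigma_i(t')=\sigma_i(t+t')$.

For $w\in W$ let $\tilde w$ be the automorphism which fixes the matrices and acts by $t\mapsto wt$ and $\tau^\Lambda\mapsto\tau^{w\Lambda}$. Then $\tilde w\sigma_i(t)\tilde w^{-1}=\sigma_i(wt)$. We let the generators of $W$ act by
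\begin{equation}\label{eq:action}
s_{i,0}=\sigma_i(b_{i,1})\,\tilde s_{i,0},\qquad s_{i,p}=\tilde s_{i,p}\quad(p\ge1).
\end{equation}
In particular, for $F\in\cK$,
\begin{equation}\label{eq:rec}
s_{i,0}(F\tau^\Lambda)=\sigma_i(b_{i,1})(\tilde s_{i,0}F)\;\Delta_i^{m_{i,1}(\Lambda)}\;\tau^{s_{i,0}\Lambda}.
\end{equation}

Finally, for $\Lambda\in P$ we define the {\it linear system} $L(\Lambda)$, without reference to the group action. It is the set of all $F\in A$ with $\deg F\le n|\Lambda|$ and
\begin{equation}\label{eq:mult}
\sigma_i(-b_{i,p})(F)\,\Delta_i^{m_{i,p}(\Lambda)}\in A\qquad(i\in I,\ 1\le p\le\ell_i).
\end{equation}
For $\hbar=0$, the ring $\sigma_i(b_{i,p})(A)$ defines a second affine chart, and $\Delta_i=0$ is a new divisor $E_{i,p}$ in that chart. Condition (\ref{eq:mult}) says that $F$ has a pole of order at most $m_{i,p}(\Lambda)$ along $E_{i,p}$.

\begin{thm}\label{thm:main}
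The following hold for every $n\ge1$, in both the classical and the quantum case.

{\rm(I)} The automorphisms {\rm(\ref{eq:action})} define an action of $W$ on $\cK[\tau^{\pm1}]$.

{\rm(II)} For all $\Lambda\in P$ and $w\in W$ we have $w(L(\Lambda)\tau^\Lambda)=L(w\Lambda)\tau^{w\Lambda}$.

{\rm(III)} For $\Lambda\in M$ there is exactly one $F_\Lambda\in L(\Lambda)$ with leading form $\prod_i\bar\Delta_i^{\nu_i(\Lambda)}$, and $L(\Lambda)=\C[b,\hbar]F_\Lambda$. The tau-function $\tau(\Lambda)=F_\Lambda\tau^\Lambda$ satisfies
\[
\tau(e_{i,p})=\tau_{i,p}\quad(p\ge1),\qquad w.\tau(\Lambda)=\tau(w\Lambda)\quad(w\in W).
\]
The quantum $F_\Lambda$ reduces to the classical one at $\hbar=0$.

{\rm(IV)} If $\Lambda\in M$ and $|\Lambda|>0$, then $F_\Lambda$ is irreducible in $A$, and {\rm(\ref{eq:mult})} fails for $F_\Lambda$ if any exponent is lowered.
\end{thm}

\begin{proof}
We use Lemmas~\ref{lem:cap} and \ref{lem:glue}, which are proved below.

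(I) The $\tilde w$ form an action of $W$. So it is enough to move all the $\tilde w$ to the right in each relation and compare the remaining factors. We have $s_{i,0}^2=\sigma_i(b_{i,1})\sigma_i(-b_{i,1})=1$. If $q\ge1$ and $(j,q)\neq(i,1)$, then $s_{j,q}$ fixes $b_{i,1}$ and therefore commutes with $s_{i,0}$. Both $s_{i,0}s_{i,1}s_{i,0}$ and $s_{i,1}s_{i,0}s_{i,1}$ have the factor $\sigma_i(b_{i,2})$.

If $i\ne j$ are not adjacent, then $\sigma_i(t)$ and $\sigma_j(t')$ fix both $f_i$ and $f_j$. They therefore commute, and so do $s_{i,0}$ and $s_{j,0}$. If $i\sim j$, then by (\ref{eq:b}) the braid relation becomes
\[
\sigma_i(t)\sigma_j(t+t')\sigma_i(t')=\sigma_j(t')\sigma_i(t+t')\sigma_j(t),\qquad t=b_{i,1},\ t'=b_{j,1}.
\]
With $\kappa(t)=\sigma_i(t)\sigma_j(t)$, the two sides are $\kappa(t)\kappa(-t')^{-1}$ and $\kappa(-t')^{-1}\kappa(t)$. They agree by Lemma~\ref{lem:cap}.

(II) Put $\cA=A[\tau^{\pm1}]$ and
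\[
R=\bigcap_{j\in I}\ \bigcap_{q=0}^{\ell_j}\sigma_j(b_{j,q})\cA\ \subset\ \cA .
\]
Then $F\tau^\Lambda\in R$ if and only if $F\in A$ and (\ref{eq:mult}) holds. We claim that $R$ is $W$-stable. This is clear for $s_{i,p}$ with $p\ge1$. For $s=s_{i,0}$ we have
\[
sR=\bigcap_{j,q}\sigma_i(b_{i,1})\,\sigma_j(s\,b_{j,q})\cA .
\]
By (\ref{eq:b}), the terms with $j=i$ or $q=0$ are among the rings $\sigma_i(b_{i,p})\cA$, so they contain $R$. The other terms contain $R$ by Lemma~\ref{lem:glue}. Hence $R\subset sR$, and equality follows from $s^2=1$.

In (\ref{eq:rec}) the degree of $F$ changes by $n\,m_{i,1}(\Lambda)=n|s\Lambda|-n|\Lambda|$. The other generators change neither the degree nor $|\Lambda|$. This proves (II).

(III) For $p\ge1$ we have $|e_{i,p}|=0$ and all $m_{j,q}(e_{i,p})\ge0$. Therefore $L(e_{i,p})=\C[b,\hbar]$, and its only normalized element is $1$. By (\ref{eq:rec}), $s_{i,0}$ applies $\tilde s_{i,0}$ to the leading form and multiplies it by $\bar\Delta_i^{m_{i,1}(\Lambda)}$. At the same time $\nu_i$ increases by $m_{i,1}(\Lambda)$, and the other $\nu_j$ are unchanged. So the bijections in (II) respect the normalization. This gives existence, uniqueness and $w.\tau(\Lambda)=\tau(w\Lambda)$. The reduction of the quantum $F_\Lambda$ modulo $\hbar$ satisfies the classical conditions and has the required leading form, so it is the classical $F_\Lambda$.

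(IV) First let $\hbar=0$. We show that if $\tau(\Lambda)=\varphi\psi$ with $\varphi,\psi\in R$, then $\varphi$ or $\psi$ lies in $\C$. Since $R$ is $W$-stable, we may assume $\tau(\Lambda)=\tau_{j,q}$. Then $\varphi$ and $\psi$ are units of $\cA$, that is, constant multiples of Laurent monomials in the $\tau_{i,p}$. Such a monomial lies in $R$ only if all its exponents are nonnegative. Hence one of the two factors is constant.

Suppose now that $F_\Lambda=GH$ in $A$. Let $\mu_{i,p}$ be the least integer with $\sigma_i(-b_{i,p})(G)\Delta_i^{\mu_{i,p}}\in A$, and put $\mu=\sum_{p\ge1}\mu_{i,p}e_{i,p}$. Since $\Delta_i$ is prime, pole orders along it are additive. So $G\tau^\mu$ and $H\tau^{\Lambda-\mu}$ both lie in $R$, and $G$ or $H$ is constant. If the exponent $m_{i,p}(\Lambda)$ could be lowered, then $\tau(\Lambda)=\tau_{i,p}\cdot F_\Lambda\tau^{\Lambda-e_{i,p}}$ would be a product of two nonconstant elements of $R$. This is impossible.

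In the quantum case, the statement on exponents follows by reduction modulo $\hbar$. If $F_\Lambda=GH$, then one factor, say $G$, is congruent to a nonzero constant modulo $\hbar$. Then $\deg H\ge n|\Lambda|$, so $G\in\C[b,\hbar]$. As $G$ divides the leading form of $F_\Lambda$, it is a constant.
\end{proof}

For the first lemma, fix $i\sim j$ and put
\[
u=\{f_j,f_i\},\qquad x=f_i,\qquad y=f_j/u,\qquad \theta=xy .
\]
Then $y_{kl}$ acts as $\hbar\,\partial/\partial x_{lk}$, and
\begin{equation}\label{eq:shift}
\sigma_i(t):\ y\mapsto y-tx^{-1},\ \ \theta\mapsto\theta-t;\qquad
\sigma_j(t):\ x\mapsto x+ty^{-1},\ \ \theta\mapsto\theta+t .
\end{equation}
In particular, every matrix $\theta-t$ is invertible over $\cK$. Define the column determinant
\[
C(t)=u^n\,{\rm cdet}\bigl(\theta+t+\hbar\,{\rm diag}(n-1,\dots,1,0)\bigr),
\]
where ${\rm cdet}(Z)=\sum_{\pi}{\rm sgn}(\pi)Z_{\pi(1)1}\cdots Z_{\pi(n)n}$. It is a polynomial of degree $n$ in $t$ with leading coefficient $u^n$. The Capelli identity (see \cite{HU}) states that
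\begin{equation}\label{eq:capelli}
\Delta_i\Delta_j=C(0).
\end{equation}

\begin{lemma}\label{lem:cap}
For $t\in B$, the automorphism $\kappa(t)=\sigma_i(t)\sigma_j(t)$ satisfies
\[
\kappa(t)(\theta)=\theta,\qquad \kappa(t)(x)=\theta(\theta-t)^{-1}x,\qquad
\kappa(t)(\tau^\Lambda)=c\,\tau^\Lambda,
\]
where $c$ is a Laurent monomial in the elements $C(r\hbar-t)$, $r\in\Z$. Any two of the $\kappa(t)$ commute.
\end{lemma}

\begin{proof}
The first two formulas follow from (\ref{eq:shift}) and $x+ty^{-1}=(\theta+t)\theta^{-1}x$.

By (\ref{eq:ad}) and (\ref{eq:capelli}), conjugation by $C(0)$ is $\sigma_i(\hbar)\sigma_j(\hbar)$, which fixes $\theta$. So $C(0)$ commutes with the entries of $\theta$. Applying $\sigma_j(t)$, we see that the same holds for every $C(t)$. Hence all the $C(t)$ commute with one another.

For $k\in\Z$ we have
\[
\Delta_i^k\Delta_j^k=\Delta_i^{k-1}C(0)\Delta_j^{k-1}=C((1-k)\hbar)\,\Delta_i^{k-1}\Delta_j^{k-1}.
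\]
Thus $\Delta_i^k\Delta_j^k$ is a Laurent monomial in the $C(r\hbar)$. With $k=\langle t,\Lambda\rangle$ we have $\kappa(t)(\tau^\Lambda)=\sigma_i(t)(\Delta_j^{-k}\Delta_i^{-k})\,\tau^\Lambda$, which gives the third formula.

The space $V$ is the direct sum of $\C\bar f_i+\C\bar f_j$ and its orthogonal complement $V'$, and $\kappa(t)$ fixes $V'$. So an automorphism fixing $b$ and $\hbar$ is determined by its values on $V'$, $\theta$, $x$ and the $\tau^\Lambda$. The left multipliers of $x$ are rational functions of the matrix $\theta$ with central coefficients, and those of $\tau^\Lambda$ are monomials in the $C$'s. Multipliers of each kind commute with one another and are fixed by every $\kappa(t')$. Hence $\kappa(t)\kappa(t')=\kappa(t')\kappa(t)$.
\end{proof}

\begin{lemma}\label{lem:glue}
Let $i\neq j$, $t=b_{i,1}$ and $t'=b_{j,q}$ with $q\ge1$. Put $t''=s_{i,0}t'$. Then
\[
\sigma_i(t)\cA\cap\sigma_j(t')\cA\ \subset\ \sigma_i(t)\sigma_j(t'')\cA .
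\]
\end{lemma}

\begin{proof}
We first construct a ring $O\subset\cK$ of elements without a pole along $\Delta_j=0$. Let $S=A/\hbar A$, a commutative polynomial ring in which $\Delta_j$ is prime. In the classical case take $O=S_{(\Delta_j)}$.

In the quantum case, symmetrization identifies $A$ with $S[\hbar]$ under the Moyal product $\sum_r\hbar^r\Pi_r(G,H)$. Here $\Pi_0$ is the usual product, and $\Pi_r$ has constant coefficients and differentiates each argument $r$ times in the matrix entries. The same formula makes $S'[[\hbar]]$ a ring for any localization $S'$ of $S$. A square matrix over this ring is invertible exactly when its reduction modulo $\hbar$ is. In particular $({\rm Frac}\,S)((\hbar))$ is a skew field, and it contains $\cK$. Put $O=\cK\cap S_{(\Delta_j)}[[\hbar]]$. By Taylor's formula, $O$ is stable under shifts of the parameters by multiples of $\hbar$, so $O[\tau^{\pm1}]$ is a ring.

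We claim that
\begin{equation}\label{eq:nopole}
A[\Delta_j^{-1}]\cap O=A .
\end{equation}
This is clear for $\hbar=0$. Otherwise, let $G=\sum\hbar^kG_k\in O$ satisfy $G\Delta_j^N=\sum\hbar^kH_k\in A$. The symbol of $\Delta_j^N$ is the ordinary power, since the entries of $f_j$ commute. So in $S_{(\Delta_j)}$ we have
\[
G_k\Delta_j^N=H_k-\sum_{r=1}^k\Pi_r(G_{k-r},\Delta_j^N).
\]
Only finitely many $H_k$ are nonzero, so there is a $d$ with $\deg H_k\le d-2k$ for all $k$. By induction on $k$, the right-hand side lies in $S$. Hence $G_k\in S$, and $\deg G_k\le d-nN-2k$. Thus $G_k=0$ for large $k$, which proves (\ref{eq:nopole}).

Now let $\varphi\in\sigma_i(t)\cA\cap\sigma_j(t')\cA$ and $\psi=\sigma_j(-t'')\sigma_i(-t)\varphi$. We must show that $\psi\in\cA$. From $\varphi\in\sigma_i(t)\cA$ we get $\psi\in A[\Delta_j^{-1}][\tau^{\pm1}]$. From $\varphi\in\sigma_j(t')\cA$ we get
\[
\psi\in g\cA,\qquad g=\sigma_j(-t'')\sigma_i(-t)\sigma_j(t').
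\]
By (\ref{eq:nopole}), it suffices to show that $g$ maps the generators of $\cA$ into $O[\tau^{\pm1}]$. Note that $\Delta_j$ does not divide $\Delta_i$ in $S$. Otherwise the two would be proportional, and restriction to scalar matrices would make $f_i$ and $f_j$ proportional. So $\Delta_i$ is a unit of $O$.

If $i$ and $j$ are not adjacent, then $t''=t'$ and $g=\sigma_i(-t)$. This automorphism inverts only $\Delta_i$, so we are done.

If $i\sim j$, then $t''=t+t'$ and $g=\kappa(t'')^{-1}\kappa(t')$. By Lemma~\ref{lem:cap}, $g$ fixes $V'$ and $\theta$, and
\[
g(x)=(\theta-t')^{-1}(\theta-t'')\,x,\qquad g(y)=g(x)^{-1}\theta .
\]
The factors $\theta^{\pm1}$, which are singular along $\Delta_j=0$, have cancelled. Moreover, $g(\tau^\Lambda)\tau^{-\Lambda}$ is a Laurent monomial in the $C(r\hbar-t')$ and $C(r\hbar-t'')$. Modulo $\hbar$ these elements are $u^n\det(\theta-t')$ and $u^n\det(\theta-t'')$. Neither is divisible by $\Delta_j$, as one sees by setting $y=0$. So these elements are units of $O$, and the matrices $\theta-t'$, $\theta-t''$ and $x$ are invertible over $O$. Therefore $g\cA\subset O[\tau^{\pm1}]$.
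\end{proof}

\begin{remark}\label{rem:serre}
Let $i\sim j$ and $\hbar\ne0$. By (\ref{eq:ad}) and (\ref{eq:capelli}),
\[
\Delta_i^k\Delta_j\Delta_i^{-k}=C((1-k)\hbar)\,\Delta_i^{-1},
\]
which has degree $n$ in $k$. Hence $({\rm ad}\,\Delta_i)^n\Delta_j\ne0$. The Serre relation $({\rm ad}\,\Delta_i)^2\Delta_j=0$ of a simple edge therefore holds only for $n=1$. The braid relation survives as an identity of star-triangle type, of a kind familiar for intertwining operators (cf.\ \cite{CDI}).
\end{remark}

\section{Planar case and difference Painlev\'e equations of type E}
\label{sec:plane}

Let $V=\C x\oplus\C y$ with $\{y,x\}=1$. The $f_i$ then form an arrangement of lines in the affine plane, and the diagrams are the complete multipartite graphs with legs which occur in \cite{Boa}. Star-shaped diagrams arise from
\[
f_0=y,\qquad f_i=x-z_i\quad(i\ge1),
\]
with distinct $z_i\in\C$. The reflections which move the matrices are
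\begin{equation}\label{eq:plane}
s_{0,0}(x)=x+b_{0,1}\,y^{-1},\qquad s_{i,0}(y)=y-b_{i,1}(x-z_i)^{-1}\quad(i\ge1).
\end{equation}
They preserve the matrix $xy-yx$. The diagram $T_{r_1,r_2,r_3}$ with $r_1,r_2\ge2$ is obtained from
\[
z_1=0,\qquad z_2=1,\qquad (\ell_0,\ell_1,\ell_2)=(r_3,\ r_1-1,\ r_2-1).
\]
For example, let $\hbar=0$, $b_i=b_{i,1}$ and $\Lambda=s_{0,0}s_{1,0}s_{2,0}\,e_{0,0}$. Starting from $F_{e_{0,0}}=\det y$, formula (\ref{eq:rec}) gives
\[
F_\Lambda=\det\bigl((yx-b_0-b_1-b_2)(xy+b_0)-yxy+b_1y\bigr).
\]
This is a matrix form of the symbol of Gauss's hypergeometric operator.

\subsection{Scalar commutative case ($n=1$, $\hbar=0$)}

We check that Theorem~\ref{thm:main} contains the theorem of \cite{Tsu}. The configuration there consists of the points
\[
[\beta^1_p+1:\beta^1_p:\beta^1_p],\qquad[\beta^2_p:\beta^2_p+1:\beta^2_p],\qquad[\beta^3_p:\beta^3_p:\beta^3_p+1],
\]
with exceptional classes $e^m_p$ $(1\le p\le r_m)$. Let $h$ be the class of a line. Put
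\[
[x_1:x_2:x_3]=[\zeta+x-1:\zeta+x:\zeta],\qquad \zeta=x(x-1)y-\beta_1^1+(\beta_1^1+\beta_1^2)x,
\]
and, for $m=1,2$,
\begin{gather*}
b_{m,p}=\beta^m_{p+1}-\beta^m_1,\qquad b_{0,p}=1+\beta_1^1+\beta_1^2+\beta_p^3,\\
e_{m,p}=e^m_{p+1}\ \ (p\ge0),\qquad e_{0,p}=e^3_p\ \ (p\ge1),\qquad e_{0,0}=h-e_1^1-e_1^2 .
\end{gather*}
This identifies $P$ with the Picard group, $W$-equivariantly, and turns the action of \cite{Tsu} on ${\mathbb P}^2$ into (\ref{eq:plane}). The pairs $(x,\,y-b_{m,p}/(x-z_m))$ and $(x+b_{0,p}/y,\,y)$ are coordinates along the curves $e^m_{p+1}$ and $e^3_p$, respectively. So these curves are our divisors $E_{i,p}$.

For $\Lambda=dh-\sum\mu^m_pe^m_p$ one finds
\[
\nu_0=d,\quad \nu_m=d-\mu_1^m,\quad m_{0,p}=d-\mu_1^1-\mu_1^2-\mu_p^3,\quad m_{m,p}=\mu_1^m-\mu^m_{p+1}.
\]
Let $\Lambda\in M$, and let $\Psi$ be the form of degree $d$ with multiplicities $\mu^m_p$, normalized by $\Psi(1,1,1)=1$ as in \cite{Tsu}. Consider
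\[
\frac{\Psi(\zeta+x-1,\ \zeta+x,\ \zeta)}{x^{\mu_1^1}(x-1)^{\mu_1^2}} .
\]
The multiplicities $\mu_1^1$ and $\mu_1^2$ make this a polynomial in $x$ and $y$. The other multiplicities give (\ref{eq:mult}). The coefficient of $\zeta^d$ in the numerator is $\Psi(1,1,1)=1$, so the leading form is $y^{\nu_0}x^{\nu_1+\nu_2}$. By Theorem~\ref{thm:main}(III), the polynomial is $F_\Lambda$.

The tau-functions therefore agree as well. The only difference is that we have set equal to $\pm1$ the three $W$-invariant quantities $(x_j-x_k)/\prod_p\tau(e^i_p)$, where $\{i,j,k\}=\{1,2,3\}$.

\subsection{Affine case and bilinear equations}

The triples $(r_1,r_2,r_3)=(3,3,3)$, $(4,2,4)$ and $(6,2,3)$ give $E_6^{(1)}$, $E_7^{(1)}$ and $E_8^{(1)}$. A translation $T\in W$ acts on $(x,y)$ by a composition of the maps (\ref{eq:plane}). For $n=1$ and $\hbar=0$ this is a difference Painlev\'e equation, and in general it is the matrix or quantum version of that equation.

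By Theorem~\ref{thm:main}, the tau-functions $T^N\tau(\Lambda)=\tau(T^N\Lambda)$ are polynomial in the entries of $x$ and $y$, of degree exactly $n|T^N\Lambda|$. This degree is quadratic in $N$ by the translation formula \cite[(6.5.2)]{Kac}.

The tau-functions also satisfy bilinear equations. We state them for an arbitrary edge $i\sim j$ of any of our diagrams. Put $\gamma=e_{i,0}+e_{j,0}$ and
\[
t(e_{i,p})=\hbar-b_{i,p}\quad(0\le p\le\ell_i),\qquad t(e_{j,q})=b_{j,q}\quad(1\le q\le\ell_j).
\]

\begin{prop}
Let $\mathcal E$ be a subset of these $\ell_i+\ell_j+1$ classes, and let $u=\{f_j,f_i\}$. Then
\[
\sum_{e\in\mathcal E}\ \Bigl(\prod_{e'\in\mathcal E\setminus\{e\}}\frac1{t(e)-t(e')}\Bigr)\,\tau(\gamma-e)\,\tau(e)=
\begin{cases}u^n\tau^\gamma&\text{if }\#\mathcal E=n+1,\\ 0&\text{if }\#\mathcal E=n+2.\end{cases}
\]
\end{prop}

\begin{proof}
We have $F_{e_{j,0}}=\Delta_j$ and $\Delta_j\Delta_i=\Delta_jC(0)\Delta_j^{-1}=C(\hbar)$. Apply (\ref{eq:rec}) and then permute the indices $p\ge1$. This gives
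\[
F_{\gamma-e_{i,p}}=\sigma_i(b_{i,p})(\Delta_j\Delta_i)=C(\hbar-b_{i,p}),\qquad
F_{\gamma-e_{j,q}}=\sigma_j(b_{j,q})(\Delta_i\Delta_j)=C(b_{j,q})
\]
for $p,q\ge1$. Also $\tau(e_{j,0})\tau(e_{i,0})=C(\hbar)\tau^\gamma$. Hence $\tau(\gamma-e)\tau(e)=C(t(e))\tau^\gamma$ in all cases. The sum is thus a divided difference of $C$, multiplied by $\tau^\gamma$. Since $C$ has degree $n$ and leading coefficient $u^n$, the formula follows.
\end{proof}

Applying $W$ gives further equations of the same form. For $n=1$ the homogeneous equations are three-term equations of Hirota--Miwa type. For the edge $0\sim1$ of $E_6^{(1)}$, $E_7^{(1)}$ and $E_8^{(1)}$ there are $6$, $8$ and $9$ classes. The proposition therefore gives homogeneous bilinear equations for $n\le4$, $n\le6$ and $n\le7$, respectively.

\subsection{Calogero--Moser case ($\hbar=1$)}

Keep a star-shaped diagram and put $\hbar=1$. Then $A$ becomes the algebra ${\mathcal D}(\mathfrak{gl}_n)[b]$ of polynomial differential operators. The $F_\Lambda$ are invariant under conjugation by $GL_n$, by their uniqueness.

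For each $k\in\C$, Etingof and Ginzburg \cite[\S7]{EG} construct a homomorphism $\Phi_k$ from ${\mathcal D}(\mathfrak{gl}_n)^{GL_n}$ to symmetric differential operators in $n$ variables $\xi_1,\dots,\xi_n$. Its image is the spherical rational Cherednik algebra of the symmetric group. It restricts invariant functions to diagonal matrices, and it sends invariant operators with constant coefficients to the integrals of the rational Calogero--Moser system. For $k=0$ it is Harish-Chandra's homomorphism, and $\Phi_0(\det y)=\prod_r\partial/\partial\xi_r$.

Put $\delta_i=\Phi_k(\Delta_i)$. So $\delta_0$ is a Calogero--Moser integral, and $\delta_i=\prod_r(\xi_r-z_i)$ for $i\ge1$.

\begin{prop}
The elements $H_\Lambda=\Phi_k(F_\Lambda)$, $\Lambda\in M$, of the spherical Cherednik algebra depend polynomially on $b$. They are determined by $H_{e_{i,p}}=1$ and $H_{s_{i,p}\Lambda}=\tilde s_{i,p}H_\Lambda$ for $p\ge1$, together with
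\begin{equation}\label{eq:euler}
H_{s_{i,0}\Lambda}\;\delta_i^{\,N-m}=\delta_i^{\,N}\;\tilde s_{i,0}(H_\Lambda)\qquad\text{at }\ b_{i,1}=N,
\end{equation}
where $m=m_{i,1}(\Lambda)$ and $N$ is any integer with $N\ge\max(0,m)$. For $k=0$,
\[
H_\Lambda=\prod_{r=1}^nF_\Lambda^{(1)}(\xi_r,\partial/\partial\xi_r),
\]
where $F^{(1)}_\Lambda$ is the operator for $n=1$.
\end{prop}

\begin{proof}
At $\hbar=1$ and $b_{i,1}=N$, formulas (\ref{eq:ad}) and (\ref{eq:rec}) give $F_{s_{i,0}\Lambda}\Delta_i^{N-m}=\Delta_i^N\tilde s_{i,0}(F_\Lambda)$. By Theorem~\ref{thm:main} this is an identity in ${\mathcal D}(\mathfrak{gl}_n)^{GL_n}[b]$, so we may apply $\Phi_k$. The target is a domain and infinitely many $N$ are allowed, so (\ref{eq:euler}) determines $H_{s_{i,0}\Lambda}$. For $k=0$, each $\delta_i$ is a product of $n$ commuting copies of $f_i$. The stated product then satisfies the same recursion.
\end{proof}

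\begin{remark}
For $n=1$, the steps (\ref{eq:euler}) are the additions and Euler transformations from which Oshima \cite{Osh} builds rigid Fuchsian operators. The $H_\Lambda$ are thus $n$-particle deformations of such operators, with coupling constant $k$. At the elliptic level, Rains \cite{Rai} constructs noncommutative deformations of symmetric powers of rational surfaces with a smooth anticanonical curve, together with a Fourier transformation. That is the closest multivariable construction we know of. Our results concern the additive case and simply-laced diagrams, and we make no claim about $q$-difference or elliptic analogues.
\end{remark}

\small
\begin{thebibliography}{99}
\bibitem{BFZ} A.~Berenstein, S.~Fomin and A.~Zelevinsky, Cluster algebras III: Upper bounds and double Bruhat cells, Duke Math. J. 126 (2005), 1--52.
\bibitem{BGS} M.~Bershtein, A.~Grigorev and A.~Shchechkin, Hamiltonian reductions in matrix Painlev\'e systems, Lett. Math. Phys. 113 (2023).
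\bibitem{Boa} P.~Boalch, Simply-laced isomonodromy systems, Publ. Math. IH\'ES 116 (2012), 1--68.
\bibitem{Bob} I.~Bobrova, Affine Weyl groups and non-Abelian discrete systems: an application to the $d$-Painlev\'e equations, arXiv:2403.18463.
\bibitem{CDI} D.~Chicherin, S.~Derkachov and A.~P.~Isaev, Conformal algebra: R-matrix and star-triangle relation, arXiv:1206.4150.
\bibitem{DO} I.~Dolgachev and D.~Ortland, Point sets in projective spaces and theta functions, Ast\'erisque 165 (1988).
\bibitem{EG} P.~Etingof and V.~Ginzburg, Symplectic reflection algebras, Calogero--Moser space, and deformed Harish-Chandra homomorphism, Invent. Math. 147 (2002), 243--348.
\bibitem{HU} R.~Howe and T.~Umeda, The Capelli identity, the double commutant theorem, and multiplicity-free actions, Math. Ann. 290 (1991), 565--619.
\bibitem{Kac} V.~G.~Kac, Infinite dimensional Lie algebras, 3rd ed., Cambridge University Press, 1990.
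\bibitem{KMNOY} K.~Kajiwara, T.~Masuda, M.~Noumi, Y.~Ohta and Y.~Yamada, ${}_{10}E_9$ solution to the elliptic Painlev\'e equation, J. Phys. A 36 (2003), L263--L272.
\bibitem{Kur} G.~Kuroki, Regularity of quantum $\tau$-functions generated by quantum birational Weyl group actions, arXiv:1206.3419.
\bibitem{MY} S.~Moriyama and Y.~Yamada, Quantum representation of affine Weyl groups and associated quantum curves, SIGMA 17 (2021), 076.
\bibitem{NY} M.~Noumi and Y.~Yamada, Birational Weyl group action arising from a nilpotent Poisson algebra, arXiv:math/0012028.
\bibitem{Osh} T.~Oshima, Fractional calculus of Weyl algebra and Fuchsian differential equations, MSJ Memoirs 28, 2012.
\bibitem{Rai} E.~M.~Rains, Elliptic double affine Hecke algebras, arXiv:1709.02989.
\bibitem{Sak} H.~Sakai, Rational surfaces associated with affine root systems and geometry of the Painlev\'e equations, Comm. Math. Phys. 220 (2001), 165--229.
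\bibitem{Tsu} T.~Tsuda, A geometric approach to tau-functions of difference Painlev\'e equations, arXiv:0804.1680.
\bibitem{TT} T.~Tsuda and T.~Takenawa, Tropical representation of Weyl groups associated with certain rational varieties, arXiv:math/0607661.
\end{thebibliography}

\end{document}
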